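\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cs}{\mathbf{C}^\times}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Spf}{\operatorname{\mathsf{Spf}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\red}{/\!/}

\begin{document}
\title{Equivariant slices from the Euler vector field at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schedler's equivariant Darboux-Weinstein theorem describes a homogeneous
Poisson variety in the formal neighborhood of a free $\cs$-orbit that lies in
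a symplectic leaf.

We give a short proof of the full theorem. The neighborhood is determined by
the Euler vector field on one completed local ring, and this vector field is
determined up to conjugacy by its class modulo Hamiltonian vector fields. The
proof uses neither Moser's trick nor the finiteness of local fundamental
groups. When the bracket has nonzero degree, resolutions of singularities can
be avoided too, and the theorem extends to all normal varieties that are
symplectic on the smooth locus.
\end{abstract}

\section{Introduction}
A Poisson bracket on a complex variety with a $\cs$-action has \emph{degree
$-k$} if the bracket of functions of weights $i$ and $j$ has weight $i+j-k$.
Nilpotent cones, symplectic quotient singularities, and hypertoric varieties
all carry such brackets.

Near a point $y$ of a symplectic leaf $Y$, a Poisson variety $X$ has a
Darboux-Weinstein decomposition $\hat X_y\cong\hat Y_y\times S$ (\cite{We},
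\cite[Proposition 3.3]{Kal}). The group $\cs$ does not act on $\hat X_y$
unless it fixes $y$. Schedler obtained an equivariant decomposition by
completing along the orbit $\cs\cdot y$. The purpose of this paper is to give
a simpler proof of his result, which reads as follows. We write $\Delta^m$ for
the formal disk of dimension $m$; other terminology is recalled in
\S\ref{ss:conv}.

\begin{theorem}[{\cite[Theorem 1]{Sch}}]\label{t:main}
Fix $k\in\bZ$. Suppose that $X$ is a $\cs$-variety with a Poisson bracket of
degree $-k$, that $Y$ is a $\cs$-stable symplectic leaf of dimension $2n$, and
that the stabilizer of $y\in Y$ is trivial.
\begin{enumerate}
\item[(i)] For some formal scheme $S$ with trivial action, there is an
equivariant isomorphism
\begin{equation}\label{e:dec}
\hat X_{\cs\cdot y}\cong\hat Y_{\cs\cdot y}\times S.
\end{equation}
\item[(ii)] The first factor is $\cs$-Poisson isomorphic to
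$\cs\times\Delta^{2n-1}$ with the symplectic form
\begin{equation}\label{e:std}
t^{k-1}dt\wedge du+\sum_{i=1}^{n-1}d(t^kz_{2i-1})\wedge dz_{2i},
\end{equation}
where $t$ has weight one and $u,z_i$ have weight zero. The second factor has a
canonical Poisson structure. Precisely, \eqref{e:dec} can be chosen so that
the first projection is Poisson and $t^k\{-,-\}$ restricts to a Poisson
bracket on $\cO(S)$, for which $S$ is Poisson isomorphic to the slice of every
ordinary Darboux-Weinstein decomposition of $\hat X_y$.
\item[(iii)] Suppose that $X$ is a symplectic singularity (for instance, that
it has a symplectic resolution). Then, for the given $k$, the Poisson
isomorphism class of $S$ and the number $\dim X$ determine
$\hat X_{\cs\cdot y}$ up to $\cs$-Poisson isomorphism.
\item[(iv)] Suppose in addition that $S$ has a $\cs$-action for which its
bracket has degree $-k$. Then $\hat X_{\cs\cdot y}$ is $\cs$-Poisson
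isomorphic to $\hat Y_{\cs\cdot y}\times S$ with the diagonal action and the
product bracket. This isomorphism and \eqref{e:dec} can be chosen to give the
same inclusions of both factors and the same first projection.
\end{enumerate}
\end{theorem}

In \cite{Sch} the comparison with ordinary slices is stated under the
hypotheses of (iv). We have moved it to (ii) because our proof gives it in
general.

Our main idea is to work at the single point $y$. The homogeneous functions on
$\hat X_{\cs\cdot y}$ are the eigenvectors, with integer eigenvalue, of the
Euler derivation $E$ of $\hat\cO_{X,y}$. Theorem \ref{t:main} is therefore a
statement about the conjugacy class of $E$. We show that adding a Hamiltonian
vector field to $E$ does not change this class, provided the sum is still
nonzero at $y$ (Theorem \ref{t:rigid}). Together with the Poincar\'e lemma,
this gives (i) and (ii). Together with the fact that Poisson vector fields on
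a symplectic singularity are formally Hamiltonian (Theorem \ref{t:ham}), it
gives (iii) and (iv).

The proof in \cite[\S\S 2--3]{Sch} has separate arguments for the leaf
(Moser's trick), for the splitting (several order-by-order corrections of
coordinates), and for the classification (infinite compositions of Hamiltonian
flows). Theorem \ref{t:rigid} replaces all three for the purposes of Theorem
\ref{t:main}, and its proof makes one substitution, given in closed form.
Moreover, \cite{Sch} deduces Theorem \ref{t:ham} from Xu's finiteness theorem
for local algebraic fundamental groups \cite{Xu}, which rests on the minimal
model program, and from a comparison between the formal and analytic smooth
loci. We work on a resolution instead, where the exponential sequence gives
the required vanishing. We also make no use of the recent theorem that
symplectic singularities are formally conical \cite{XZ}.

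Several ingredients come from earlier work. Corollary \ref{c:nf} is a formal,
singular version of the splitting theorem for homogeneous Poisson manifolds of
Dazord, Lichnerowicz, and Marle \cite{DLM}; see also \cite[Theorem 6.1]{Schn}.
Proudfoot and Schedler studied $E$ modulo Hamiltonian vector fields in
\cite[\S 5]{PS}, where Theorem \ref{t:ham} is proved for conical symplectic
resolutions. Theorem \ref{t:rigid} is a coordinate-free relative of the
classification in \cite[\S 3.1]{Sch}, and its last step is Schedler's
substitution $u\mapsto u+f$. The saving comes from proving it before any
normal form is known, so that it also produces the normal form. Our use of the
canonical resolution and the exponential sequence follows Kaledin
\cite[\S 2]{Kal}; an analytic Poincar\'e lemma of the same kind is
\cite[Theorem 5.4]{GKP}.

Section \ref{s:local} collects the elementary facts we need, with proofs,
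including the ordinary Darboux-Weinstein theorem. Theorem \ref{t:main} is
proved in \S\ref{s:main}. Section \ref{s:nonzero}, on which nothing else
depends, gives a direct substitute for Theorem \ref{t:ham} when $k\ne0$.

\subsection{The case of $\mathfrak{sl}(2)$}
The first example of \cite{Sch} shows the shape of the argument. Let
$X=\mathfrak{sl}(2)^*$, so $k=1$, and let $y$ be the point $f=1$, $e=h=0$. Put
$s=\log f$, $v=h/2$, and $c=2ef+h^2/2$. Then $\{s,v\}=1$, the element $c$ is
central, and
\[
\hat\cO_{X,y}=\bC[\![s,v,c]\!],\qquad
E=(\partial_s+v\partial_v)+2c\,\partial_c.
\]
Both the bracket and $E$ split into a leaf part and a slice part. Taking
eigenvectors of $E$ and completing gives the equivariant Poisson product
$\bC[f^{\pm1}][\![h]\!]\,\hat\otimes\,\bC[\![c]\!]$. Replacing $c$ by the
invariant $\exp(-2s)c=f^{-2}c$ gives \eqref{e:dec}.

\subsection{Conventions}\label{ss:conv}
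Everything is over $\bC$, the integer $k$ is fixed, and $\dim X$ is the
dimension at $y$. Formal schemes are Noetherian and their products are
completed. A $\cs$-action on a formal scheme is a compatible system of
algebraic actions on the infinitesimal neighborhoods of its reduced subscheme.
A $\cs$-Poisson morphism is an equivariant Poisson morphism.

We write $H_f=\{f,-\}$ and call such derivations \emph{Hamiltonian}. A
derivation is \emph{Poisson} if it is also a derivation of the bracket. A
symplectic form $\omega$ and its bracket are related by
$\omega(\theta,H_f)=\theta(f)$. A \emph{symplectic leaf} is a maximal connected
locally closed subvariety whose tangent spaces are the spans of the
Hamiltonian vector fields; in particular its ideal is Poisson. A Poisson
variety is a \emph{symplectic singularity} \cite{Bea} if it is normal, its
bracket on the smooth locus comes from a symplectic form, and this form
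extends to a regular two-form on every resolution.

A \emph{germ} is a complete Noetherian local $\bC$-algebra $(R,\fm)$ with
residue field $\bC$. A derivation $D$ of $R$ maps $\fm^{j+1}$ into $\fm^j$, so
it is continuous. We write $D(0)$ for the induced linear form on $\fm/\fm^2$.
A vector space is not a union of two hyperplanes, so if $D(0)$ and $D'(0)$ are
nonzero, there is $g\in\fm$ for which both $Dg$ and $D'g$ are units.

\section{Formal Poisson geometry at a point}\label{s:local}
We begin with the formal flow-box theorem (compare \cite[Lemma 3.2]{Kal}).

\begin{lemma}\label{l:box}
Let $D$ be a derivation of a germ $R$, and let $g\in\fm$ with $Dg$ a unit.
Then $D:gR\to R$ is bijective. The element $s\in gR$ with $Ds=1$ generates
$gR$, and $R=(\ker D)[\![s]\!]$.
\end{lemma}
\begin{proof}
For $j\ge1$ we have $D(g^ja)\equiv j(Dg)g^{j-1}a\pmod{g^jR}$. So the map
$g^jR/g^{j+1}R\to g^{j-1}R/g^jR$ induced by $D$ has an inverse, namely
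multiplication by $g/(jDg)$. As $R$ is $g$-adically complete, $D:gR\to R$ is
bijective. Write $s=ga$. Then $aDg\equiv1\pmod{gR}$, so $a$ is a unit. Thus
$R=\ker D\oplus sR$. Iterating, every $f$ is a series $\sum f_js^j$ with
$f_j\in\ker D$, and the coefficients are unique because
$j!f_j\equiv D^jf\pmod{sR}$.
\end{proof}

\subsection{Ordinary slices}
Let $R$ be a Poisson germ. A \emph{Darboux pair} is a pair $s,v\in\fm$ with
$\{s,v\}=1$. A principal ideal $I\subseteq\fm$ satisfies $\{I,I\}\subseteq I$,
so we can form the usual Hamiltonian reduction
\[
R\red I:=N(I)/I,\qquad N(I):=\{f\in R\mid\{f,I\}\subseteq I\}.
\]
This Poisson algebra depends only on $I$, and not on a generator of it.

\begin{lemma}\label{l:pair}
Let $B$ be the centralizer of a Darboux pair $(s,v)$. Then $B$ is a Poisson
germ, $R=B[\![s,v]\!]$, $H_s=\partial_v$, and $H_v=-\partial_s$. Moreover
$N(sR)=B\oplus sR$, and the inclusion of $B$ induces Poisson isomorphisms
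$R\red sR\cong B\cong R\red vR$.
\end{lemma}
\begin{proof}
By the Jacobi identity, $B$ is a Poisson subalgebra and $[H_s,H_v]=0$. Apply
Lemma \ref{l:box} to $H_s$ on $R$, and then to $-H_v$ on the germ
$\ker H_s\cong R/vR$. This gives $R=B[\![s,v]\!]$. Now $f\in N(sR)$ means that
$\partial_vf\in sR$, that is, $f\in B\oplus sR$. The same applies to the pair
$(v,-s)$.
\end{proof}

Let $L(R):=\{H_f(0)\mid f\in R\}$. Its dimension is the rank of the skew form
that the bracket induces on $\fm/\fm^2$. We denote it by $2n$.

\begin{proposition}[Darboux-Weinstein]\label{p:dw}
The germ $R$ contains $n$ mutually commuting Darboux pairs
$x=(s_0,v_0,\ldots,s_{n-1},v_{n-1})$. For any such $x$, with centralizer $A$,
we have $R=A[\![x]\!]$ and $\{A,A\}\subseteq\fm_A$. Up to Poisson isomorphism,
$A$ is independent of $x$.
\end{proposition}
\begin{proof}
If $n>0$, choose $s,g\in\fm$ with $\{s,g\}$ a unit. Lemma \ref{l:box} completes
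$s$ to a Darboux pair. Passing to the centralizer of any Darboux pair lowers
$n$ by one, by Lemma \ref{l:pair}. The first two claims follow by induction.

For the last claim it suffices, again by induction, to compare the
centralizers $B,B'$ of two Darboux pairs $(s,v),(s',v')$. Choose $g\in\fm$
with both $\{s,g\}$ and $\{s',g\}$ units. Lemma \ref{l:box} gives a Darboux
pair $(s,w)$ with $wR=gR$. Applying Lemma \ref{l:pair} to $(s,v)$ and $(s,w)$,
we get $B\cong R\red sR\cong R\red gR$. Likewise $B'\cong R\red gR$.
\end{proof}

\subsection{From a point to its orbit}
An \emph{orbit neighborhood} is a formal $\cs$-scheme $\fX$ with a point $y$ of
trivial stabilizer whose orbit is the reduced subscheme of $\fX$. We attach to
it the germ $R=\hat\cO_{\fX,y}$ and the \emph{Euler derivation} $E$ of $R$,
which generates the action.

\begin{lemma}\label{l:orbit}
Let $\fX,\fX'$ be orbit neighborhoods. Every homomorphism $\phi:R'\to R$ with
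$E\phi=\phi E'$ comes from a unique pointed equivariant morphism
$\fX\to\fX'$, which is invertible if $\phi$ is. If $\fX$ and $\fX'$ have
brackets of degree $-k$ and $\phi$ is Poisson, then so is this morphism.
\end{lemma}
\begin{proof}
The infinitesimal neighborhoods of the orbit are affine, with graded
coordinate rings. Lift the coordinate of the orbit compatibly to a function
$t$ of weight one, with $t(y)=1$. In each of these rings $t$ is a unit, since
it is one modulo nilpotents. So each is the ring of Laurent polynomials in $t$
over its weight zero part, which is local Artinian. In the limit,
\[
\fX=\cs\times\Spf R_0,\qquad R=R_0[\![t-1]\!],\qquad E=t\partial_t
\]
for some germ $R_0$. Hence $\ker(E-j)=t^jR_0$ for $j\in\bZ$. It follows that
$\cO(\fX)$ is the completion of the graded subalgebra
$\bigoplus_{j\in\bZ}\ker(E-j)\subseteq R$ at the ideal
$\bigoplus_{j\in\bZ}(\fm\cap\ker(E-j))$. The map $\phi$ respects these
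subalgebras and ideals. A homogeneous bracket preserves the subalgebra and is
determined by its restriction there. All the claims follow.
\end{proof}

\section{The equivariant Darboux-Weinstein theorem}\label{s:main}
We first state two theorems and prove their corollaries. We then deduce
Theorem \ref{t:main}, and finally prove the two theorems.

\subsection{Main results}
Call a derivation $E$ of a Poisson germ $R$ \emph{conformal} if
\begin{equation}\label{e:conf}
E\{f,g\}=\{Ef,g\}+\{f,Eg\}-k\{f,g\}\qquad(f,g\in R).
\end{equation}
It suffices to check this on topological generators. Two conformal derivations
differ by a Poisson derivation. If a conformal derivation preserves a
subalgebra, then by \eqref{e:conf} it also preserves the centralizer of that
subalgebra.

Call $E$ \emph{admissible} if it is conformal and $E(0)$ is a nonzero element
of $L(R)$. Two derivations are \emph{conjugate} if a Poisson automorphism of
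$R$ carries one to the other.

\begin{theorem}\label{t:rigid}
Two admissible derivations of a Poisson germ are conjugate if their difference
is Hamiltonian.
\end{theorem}

For a decomposition $R=A[\![x]\!]$ as in Proposition \ref{p:dw} with $n\ge1$,
we let derivations of $A$ act on coefficients, and we put
\[
E_0:=\partial_{s_0}+k\sum_{i=0}^{n-1}v_i\partial_{v_i}.
\]
This is conformal on $\bC[\![x]\!]$. Hence $E_0+\xi$ is admissible on $R$ for
every conformal derivation $\xi$ of $A$ that preserves $\fm_A$.

\begin{corollary}\label{c:nf}
Every admissible derivation $E$ has this form $E_0+\xi$ in a suitable
decomposition $R=A[\![x]\!]$.
\end{corollary}
\begin{proof}
Start from any decomposition; $n\ge1$ since $L(R)\ne0$. Write $x_a$ for the
entries of $x$, and put $\delta_a=Ex_a-E_0x_a$. The brackets $\{x_a,x_b\}$ are
constants, so subtracting \eqref{e:conf} for $E_0$ from \eqref{e:conf} for $E$
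gives $H_{x_a}\delta_b=H_{x_b}\delta_a$. The $H_{x_a}$ are the partial
derivatives in the coordinates $v_i,-s_i$. By the formal Poincar\'e lemma over
$A$, there is $f\in R$ with $H_{x_a}f=\delta_a$ for all $a$.

The conformal derivation $E'=E+H_f$ agrees with $E_0$ on $\bC[\![x]\!]$. So it
preserves the centralizer $A$, and $E'=E_0+\xi$ with $\xi=E'|_A$. The vector
$E'(0)$ lies in $L(R)$, whose elements vanish on $\fm_A$, so $\xi$ preserves
$\fm_A$. Thus $E'$ is admissible. By Theorem \ref{t:rigid}, a Poisson
automorphism carries $E'$ to $E$. Apply it to the decomposition.
\end{proof}

\begin{theorem}\label{t:ham}
If $X$ is a symplectic singularity and $y\in X$, then every Poisson derivation
of $\hat\cO_{X,y}$ is Hamiltonian.
\end{theorem}

Combining the two theorems gives the following.

\begin{corollary}\label{c:unique}
If $X$ is a symplectic singularity, then any two admissible derivations of
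$\hat\cO_{X,y}$ are conjugate.
\end{corollary}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:main-pf}
Let $R=\hat\cO_{X,y}$, with Euler derivation $E$. We have $L(R)=T_yY$, and the
orbit of $y$ is free and contained in $Y$, so $E$ is admissible. By Corollary
\ref{c:nf} we can write
\begin{equation}\label{e:nf}
R=A[\![x]\!],\qquad E=E_0+\xi.
\end{equation}
Put $S=\Spf A$.

The ideal $J\subseteq\fm$ of $Y$ is Poisson, hence stable under all
$\partial/\partial x_a$. So the coefficients of its elements lie in $\fm_A$,
and $R/J$ surjects onto $R/\fm_AR=\bC[\![x]\!]$. As $R/J$ has embedding
dimension $\dim T_yY=2n$, this surjection is an isomorphism. Thus
$\hat\cO_{Y,y}=\bC[\![x]\!]$, with symplectic form $\sum ds_i\wedge dv_i$ and
Euler derivation $E_0$.

\smallskip
\emph{Part (i).} Let $\sigma=\exp(-s_0\xi)$, a $\bC[\![x]\!]$-algebra
automorphism of $R$. Since $[E,s_0\xi]=\xi$ commutes with $s_0\xi$, we have
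$E\sigma=\sigma(E-\xi)=\sigma E_0$. The pair $(R,E_0)$ is the one attached to
$\hat Y_{\cs\cdot y}\times S$ with the trivial action on $S$. So Lemma
\ref{l:orbit} turns $\sigma$ into an isomorphism \eqref{e:dec}.

\smallskip
\emph{Part (ii).} Put
\[
t=\exp(s_0),\qquad u=t^{-k}v_0,\qquad z_{2i-1}=-t^{-k}v_i,\qquad z_{2i}=s_i
\qquad(1\le i\le n-1).
\]
In these coordinates $E_0$ is $t\partial_t$ and $\sum ds_i\wedge dv_i$ is
\eqref{e:std}, so Lemma \ref{l:orbit} gives the description of
$\hat Y_{\cs\cdot y}$. The first projection of \eqref{e:dec} corresponds to
the inclusion $\bC[\![x]\!]\subseteq R$, so it is Poisson. The second
corresponds to $\sigma|_A$. For $a,b\in A$ we have
$(\xi+k)\{a,b\}=\{\xi a,b\}+\{a,\xi b\}$. As $s_0$ commutes with $A$,
exponentiating gives
\[
t^k\{\sigma a,\sigma b\}=\sigma\{a,b\}.
\]
So $t^k\{-,-\}$ restricts on $\cO(S)$ to the bracket of $A$. By Proposition
\ref{p:dw}, $S$ is Poisson isomorphic to every ordinary slice.

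\smallskip
\emph{Part (iii).} Since $2n=\dim X-\dim S$, the given data determine the
Poisson germ $R=A[\![x]\!]$ up to isomorphism. They then determine the pair
$(R,E)$ by Corollary \ref{c:unique}, and hence $\hat X_{\cs\cdot y}$ by Lemma
\ref{l:orbit}.

\smallskip
\emph{Part (iv).} The action on $S$ is generated by a conformal derivation
$\xi_1$ of $A$ that preserves $\fm_A$. By Corollary \ref{c:unique},
$E_0+\xi_1$ is conjugate to $E$. We may therefore choose \eqref{e:nf} with
$\xi=\xi_1$. Then $R=\hat\cO_{Y,y}\,\hat\otimes\,A$ and $E=E_0+\xi_1$ are the
Poisson germ and the Euler derivation of the product
$\hat Y_{\cs\cdot y}\times S$ with the diagonal action. Lemma \ref{l:orbit}
gives the required isomorphism.

Construct \eqref{e:dec} from this same choice. On germs, the two isomorphisms
differ by $\sigma$, which is the identity modulo $\fm_AR$, modulo $(x)$, and
on $\bC[\![x]\!]$. So they give the same inclusions of $\hat Y_{\cs\cdot y}$
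and of $\{y\}\times S$, and the same first projection. \qed

\subsection{Proof of Theorem \ref{t:rigid}}
Let $E,E'$ be the two derivations. Choose $g\in\fm$ with both $Eg$ and $E'g$
units, and put $I=gR$. We will compare $E$ and $E'$ on the common reduction
$R\red I$. Call a Darboux pair $(s,v)$ \emph{adapted to $E$} if
\[
sR=I,\qquad Es=1,\qquad Ev=kv.
\]

\emph{Adapted pairs exist.} Lemma \ref{l:box} gives a generator $s$ of $I$ with
$Es=1$, and $R=\ker E\oplus sR$. Since $E(0)\in L(R)$, there is $w\in\fm$ with
$\{s,w\}$ a unit. Since $\{s,sR\}\subseteq\fm$, we may replace $w$ by its
component in $\ker E$. By Lemma \ref{l:box}, $H_s:wR\to R$ is bijective. Let
$v\in wR$ satisfy $\{s,v\}=1$. Applying \eqref{e:conf} to this equation gives
$\{s,Ev-kv\}=0$. But $Ev-kv\in wR$, because $Ew=0$. Hence $Ev=kv$.

\smallskip
\emph{An adapted pair reduces $E$ to a derivation of $R\red I$.} Let $(s,v)$ be
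any pair adapted to $E$, with centralizer $B$. Since $E$ preserves
$\bC[\![s,v]\!]$, it preserves $B$. Put $\zeta=E|_B$. On $R=B[\![s,v]\!]$ we
have
\begin{equation}\label{e:adapted}
E=\partial_s+kv\partial_v+\zeta,\qquad E+H_v=kv\partial_v+\zeta.
\end{equation}
So $E+H_v$ preserves $I$ and $N(I)=B\oplus I$, and the derivation it induces
on $R\red I\cong B$ is $\zeta$.

Fix a pair $(s',v')$ adapted to $E'$, with centralizer $B'$. Suppose that
$E+H_v$ and $E'+H_{v'}$ induce the same derivation of $R\red I$. Extend the
Poisson isomorphism $B\cong R\red I\cong B'$ by $s\mapsto s'$, $v\mapsto v'$.
By Lemma \ref{l:pair} this is a Poisson automorphism of $R$, and by
\eqref{e:adapted} it carries $E$ to $E'$.

\smallskip
\emph{The two induced derivations can be made equal.} By hypothesis,
\[
(E'+H_{v'})-(E+H_v)=H_f
\]
for some $f\in\fm$. The left side preserves $I$, so $f\in N(I)$. Thus
$f\equiv b\pmod I$ for some $b\in\fm_B$. Put
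\[
c=\exp\bigl(s(k-\zeta)\bigr)b\in B[\![s]\!].
\]
Then $c\in\fm$, $\{s,c\}=0$, and $Ec=kc$, so $(s,v+c)$ is again adapted to
$E$. With this pair in place of $(s,v)$, the difference above becomes
$H_{f-c}$. Since $f-c\in I$, it maps $N(I)$ into $I$, and so induces zero on
$R\red I$. \qed

\subsection{Proof of Theorem \ref{t:ham}}\label{ss:ham-pf}
We may assume that $X$ is affine and irreducible. Put $R=\hat\cO_{X,y}$. Let
$\rho:Z\to X$ be the canonical (functorial) resolution, and let $\omega$ be
the extension to $Z$ of the symplectic form. Let $\hat Z$ be the completion of
$Z$ along $F=\rho^{-1}(y)$. By normality and the theorem on formal functions,
$\Gamma(\hat Z,\cO_{\hat Z})=R$. We use three standard results.
\begin{enumerate}
\item[(a)] Every vector field $\theta$ on a normal variety lifts to a vector
field $\tilde\theta$ on its canonical resolution \cite[Corollary 4.7]{GKK}.
\item[(b)] Symplectic singularities are rational \cite[Proposition 1.3]{Bea}.
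In particular $R^1\rho_*\cO_Z=0$.
\item[(c)] For a closed subscheme $F$ of a smooth complex variety $Z$, the de
Rham hypercohomology $\bH^i(\hat Z,\hat\Omega^\bullet_Z)$ of the completion is
the topological cohomology $H^i(F,\bC)$ \cite[Chapter IV, Theorem 1.1]{Har}.
\end{enumerate}

We first show that every closed one-form on $\hat Z$ is $dh$ for some
$h\in R$. Push forward the exponential sequence of $Z^{\mathrm{an}}$ and take
stalks at $y$. This gives an exact sequence
\[
\cO^{\mathrm{an}}_{X,y}\xrightarrow{\ \exp\ }(\cO^{\mathrm{an}}_{X,y})^\times
\longrightarrow H^1(F,\bZ)\longrightarrow(R^1\rho_*\cO^{\mathrm{an}}_Z)_y.
\]
The first map is onto, and the last term is zero by (b) and GAGA. So
$H^1(F,\bZ)=0$, and $\bH^1(\hat Z,\hat\Omega_Z^\bullet)=0$ by (c). The first
cohomology of the complex of global forms injects into $\bH^1$, which proves
the claim.

Now let $\eta$ be a Poisson derivation of $R$. Since $R$ is flat over $\cO(X)$
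and derivations of $R$ are continuous,
\begin{equation}\label{e:der}
\Der R=\Der(\cO(X),R)=R\otimes_{\cO(X)}\Der\cO(X).
\end{equation}
Write $\eta=\sum a_j\theta_j$ accordingly. Using (a), define the one-form
$\alpha=\sum a_j\,\omega(\tilde\theta_j,-)$ on $\hat Z$. For $f\in\cO(X)$, the
identity $\omega(\tilde\theta_j,\tilde H_f)=\theta_j(f)$ holds generically on
$Z$, hence everywhere. So $\alpha(\tilde H_f)=\eta(f)$. Also $\tilde H_f$ acts
on $R$ as $H_f$, by continuity. Cartan's formula then gives, for
$f,g\in\cO(X)$,
\[
d\alpha(\tilde H_f,\tilde H_g)=\{f,\eta g\}-\{g,\eta f\}-\eta\{f,g\}=0.
\]
As $f$ runs over a finite set of generators of $\cO(X)$, the $\tilde H_f$ span
$T_Z$ generically. Evaluation on pairs of them is thus an injection
$\Omega^2_Z\to\cO_Z^{\oplus r}$, and it remains injective on $\hat Z$ because
completion is exact. Hence $d\alpha=0$, and $\alpha=dh$ with $h\in R$. Then
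$\eta(f)=\{f,h\}$ for all $f\in\cO(X)$, so $\eta=H_{-h}$. \qed

\section{The case of nonzero degree}\label{s:nonzero}
The proof of Theorem \ref{t:main} is now complete. The hypothesis of (iii)
entered only through Corollary \ref{c:unique}. When $k\ne0$, that corollary
has a proof that bypasses \S\ref{ss:ham-pf} and needs a weaker hypothesis.

\begin{proposition}
Suppose that $k\ne0$, that $X$ is normal, and that its bracket is
nondegenerate on the smooth locus. Then any two admissible derivations $E,E'$
of $R=\hat\cO_{X,y}$ are conjugate. Consequently, Theorem
\ref{t:main}.(iii),(iv) holds with this hypothesis in place of the hypothesis
that $X$ is a symplectic singularity.
\end{proposition}
\begin{proof}
By Corollary \ref{c:nf} and Proposition \ref{p:dw}, after conjugating $E'$ we
may assume that $E=E_0+\xi$ and $E'=E_0+\xi'$ in one decomposition. Then
$\eta=E'-E$ is Poisson and preserves $\fm$.

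Take $X$ affine. By normality, the symplectic form $\omega$ defines an
$\cO(X)$-valued pairing on $\Der\cO(X)$. Extend it to $\Der R$ by
\eqref{e:der}. The identities $\omega(\theta,H_f)=\theta(f)$ and $d\omega=0$
(with $d$ given by Cartan's formula) persist, by linearity and continuity. Put
$h=\omega(E,\eta)\in R$. Using $[E,H_f]=H_{Ef-kf}$ and
$[\eta,H_f]=H_{\eta f}$, we find
\[
0=d\omega(E,\eta,H_f)=[E,\eta]f+k\eta f+\{f,h\}.
\]
So $[\eta,E]=k\eta-H_h$, and $(\ad\eta)^jE=-H_{\eta^{j-1}h}$ for $j\ge2$.

Exponentiating on the finite-dimensional quotients $R/\fm^i$ defines a Poisson
automorphism $\phi=\exp(\eta/k)$, and
\[
\phi E\phi^{-1}=E+\eta-H_{h'}=E'-H_{h'},\qquad
h'=\sum_{j\ge1}\frac{\eta^{j-1}h}{k^j\,j!},
\]
where the series converges in each $R/\fm^i$. Theorem \ref{t:rigid} now
applies to $\phi E\phi^{-1}$ and $E'$.
\end{proof}

For $k=0$ the weaker hypothesis is not enough, as the example built from the
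cone over a plane cubic in \cite[\S 3.1]{Sch} shows.

\begin{thebibliography}{GKK10}
\bibitem[Bea00]{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent.
Math. \textbf{139} (2000), 541--549.

\bibitem[DLM91]{DLM} P.~Dazord, A.~Lichnerowicz, and C.-M. Marle,
\emph{Structure locale des vari\'et\'es de Jacobi}, J. Math. Pures Appl. (9)
\textbf{70} (1991), 101--152.

\bibitem[GKK10]{GKK} D.~Greb, S.~Kebekus, and S.~J. Kov\'acs, \emph{Extension
theorems for differential forms and Bogomolov-Sommese vanishing on log
canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem[GKP14]{GKP} D.~Greb, S.~Kebekus, and T.~Peternell, \emph{Reflexive
differential forms on singular spaces. Geometry and cohomology}, J. Reine
Angew. Math. \textbf{697} (2014), 57--89.

\bibitem[Har75]{Har} R.~Hartshorne, \emph{On the de Rham cohomology of
algebraic varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 5--99.

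\bibitem[Kal06]{Kal} D.~Kaledin, \emph{Symplectic singularities from the
Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[PS17]{PS} N.~Proudfoot and T.~Schedler, \emph{Poisson-de Rham
homology of hypertoric varieties and nilpotent cones}, Selecta Math. (N.S.)
\textbf{23} (2017), 179--202; arXiv:1405.0743.

\bibitem[Sch15]{Sch} T.~Schedler, \emph{Equivariant slices for symplectic
cones}, arXiv:1501.03368.

\bibitem[Schn19]{Schn} J.~Schnitzer, \emph{Normal forms for Dirac-Jacobi
bundles and splitting theorems for Jacobi structures}, arXiv:1901.00207.

\bibitem[Wei83]{We} A.~Weinstein, \emph{The local structure of Poisson
manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\bibitem[Xu14]{Xu} C.~Xu, \emph{Finiteness of algebraic fundamental groups},
Compos. Math. \textbf{150} (2014), 409--414.

\bibitem[XZ26]{XZ} C.~Xu and Z.~Zhuang, \emph{Stable degeneration,
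non-degenerate forms, and Kaledin's conjecture}, with an appendix by
H.~Guenancia, arXiv:2606.02401.
\end{thebibliography}
\end{document}
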